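\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{cite,amssymb,amsmath}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\G}{{\bf G}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\W}{{\bf W}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\J}{{\bf J}}
\newcommand{\I}{{\bf I}}
\newcommand{\R}{{\bf R}}
\newcommand{\B}{{\bf B}}
\newcommand{\D}{{\bf D}}
\newcommand{\bS}{{\bf S}}
\newcommand{\Sg}{\boldsymbol{\Sigma}}
\newcommand{\De}{\boldsymbol{\Delta}}
\newcommand{\sump}{\sideset{}{'}\sum}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{The Exact Second-Order Coding Rate of Large Dimensional Multi-Antenna Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
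\maketitle

\begin{abstract}
This paper determines the smallest error probability that can be achieved near capacity over a coherent MIMO block-fading channel. The fading is Gaussian, may be correlated at both ends, and may have a line-of-sight component. With $n$ transmit antennas and $L$ fading blocks, the optimal error probability is shown to lie within ${\cal O}((nL)^{-1/40})$ of an explicit Gaussian approximation, uniformly in the coherence time and in the rate. For one Rayleigh block whose length is proportional to $n$, this closes the gap between the bounds of Hoydis, Couillet and Piantanida. For a fixed number of antennas, it gives the dispersion with no peak constraint on the codewords. The proofs rest on Gaussian integration by parts and on the Poincar\'e--Nash inequality.
\end{abstract}

\section{Introduction}

A wireless link with several antennas at each end supports a rate that grows linearly with the number of antennas \cite{tel}. When the $N\times n$ channel matrix is random and stays fixed over a codeword, the mutual information is random too, and the error probability of very long codes is governed by the probability that it falls below the rate. For large arrays this probability has a Gaussian approximation. The approximation was obtained with the replica method by Moustakas et al.\ \cite{mss} and proved for the Kronecker model by Hachem, Khorunzhiy, Loubaton, Najim and Pastur \cite{hklnp}. In a large array, however, the length $T$ of a fading block need not be large compared with $n$. The noise and the codeword then fluctuate as much as the fading does, and the outage probability no longer describes the best code.

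Such effects are the subject of second-order coding theory \cite{hay,ppv}. For a fixed number of antennas, one long fading block was treated by Yang et al.\ \cite{ydkp}. A large number $L$ of blocks was treated by Polyanskiy and Verd\'u \cite{pv11} for scalar channels, and by Collins and Polyanskiy \cite{cp} for real-valued isotropic MIMO fading. The converse of \cite{cp} concerns error probabilities below $1/2$, and codewords whose blocks all have norm $o(L^{1/4})$.

The large dimensional problem was posed by Hoydis, Couillet and Piantanida \cite{hcp} for one block of i.i.d.\ Rayleigh fading, with $N$, $n$ and $T$ growing at the same rate. Using the tools of \cite{hklnp}, they proved a Central Limit Theorem (CLT) for the information density. They deduced an upper and a lower bound on the optimal error probability when the logarithm of the code size exceeds $T$ times the capacity by $r\sqrt{nT}$. The two bounds do not match, and for $r>0$ the lower one is just $1/2$. Bounds of the same kind were later obtained for Rayleigh-product channels \cite{zs}. To our knowledge, the exact answer has remained open.

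The obstacle is that the variance of the information density depends on the codeword, through the Gram matrices of its blocks. The power constraint does not fix this variance, and a converse has to allow for every value it can take. In this paper we show that only one value matters, namely its average over a Gaussian codebook. This solves the problem of \cite{hcp}. The same proof applies to correlated and Rician fading, and to all values of $T$ and $L$, as soon as $nL$ is large.

The method is the one put forward in \cite{hklnp}: an integration by parts gives a differential equation for a characteristic function, and the Poincar\'e--Nash inequality bounds the error term. We use it in a form close to Chatterjee's \cite{cha}. The inequality also plays a second role here. It shows that the codeword-dependent variance is a well-conditioned polynomial, which the receiver can estimate accurately without decoding, by splitting its antennas into two groups. A codeword with the wrong variance therefore produces an output that is very unlikely under the capacity-achieving law, and few such codewords can be distinguished. The principle that good codes must imitate the capacity-achieving output is developed in \cite{pv14} and is used for dispersion in \cite{cp}. What is new is the estimator, the treatment of high-energy blocks, and the resulting converse. The achievability part follows standard lines.

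Section \ref{sec-main} introduces the model and states the results. Section \ref{sec-tools} collects the tools and the estimates for one block. Section \ref{sec-clt} establishes a CLT for a whole codeword. The converse is proved in Section \ref{sec-conv}, and the achievability bound and explicit formulas in Section \ref{sec-ach}. The longer computations are in the appendix.

\section{Notations and Statement of the Main Results}\label{sec-main}

\subsection{The channel and its codes}

The channel is used during $L$ blocks of $T$ symbols:
$$
\Y_\ell=\G_\ell\X_\ell+\W_\ell,\qquad 1\le \ell\le L .
$$
The $\G_\ell$ are independent copies of an $N\times n$ random matrix $\G$. The $N\times T$ noise matrices $\W_\ell$ have i.i.d.\ ${\cal CN}(0,1)$ entries and are independent of each other and of the fading. The receiver knows the $\G_\ell$, while the transmitter knows only their law. A codeword is a sequence $\underline\X=(\X_1,\dots,\X_L)$ of $n\times T$ matrices such that
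\begin{equation}\label{power}
\sum_{\ell=1}^L \tr \X_\ell\X_\ell^*\le LnT .
\end{equation}
The signal to noise ratio is included in $\G$. We denote by $\varepsilon^*(M)$ the infimum of the average error probability over all codes with $M$ codewords. Logarithms are natural.

\subsection{Assumptions and notations}

The spectral norm is $\|{\bf A}\|$, and $\|{\bf A}\|_p$ is the $\ell^p$ norm of the singular values of ${\bf A}$. The standard Gaussian distribution function is $\Phi$. We fix $\kappa\ge1$ and assume the following.

\begin{description}
\item[{\bf (A1)}] We have $N\le\kappa n$ and $\G=\EE\G+\G^\circ$ with $\|\EE\G\|\le\kappa$. The rows of $\G^\circ$ are ${\bf e}_1^*,\dots,{\bf e}_N^*$, where the ${\bf e}_i\sim{\cal CN}(0,\R_i)$ are independent and $\|\R_i\|\le\kappa/n$.
\item[{\bf (A2)}] The receive antennas can be split into two disjoint groups ${\cal I}_1,{\cal I}_2$ such that
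$$
\B_k:=\sum_{i\in{\cal I}_k}\R_i\succeq\kappa^{-1}\I,\qquad k=1,2 .
$$
\end{description}

The Kronecker model has independent rows once the receiver applies a fixed unitary transform. Matrices with independent entries and a variance profile have them as well. Assumption {\bf (A2)} asks for at least two receive antennas and a well-conditioned transmit correlation.

The letter $K$ stands for a positive constant, not always the same, which depends only on $\kappa$, and on $p$ in a bound on a $p$-th moment. The constants in ${\cal O}(\cdot)$ are of the same kind.

The ergodic capacity is
$$
C=\max_{\Q\succeq0,\ \tr\Q=n}\EE\log\det(\I+\G\Q\G^*) .
$$
From now on $\Q$ is a fixed maximizer, and
$$
\Sg=\I+\G\Q\G^*,\quad I=\log\det\Sg,\quad \J=\G^*\Sg^{-1}\G,\quad \lambda=\|\EE\J\| .
$$
The fluctuations are described by
\begin{equation}\label{defTheta}
\sigma^2=\var(I),\qquad V=2\lambda n-\lambda^2\tr\Q^2,\qquad \Theta^2=LT\,(T\sigma^2+V).
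\end{equation}

\begin{proposition}\label{p-water}
Under {\bf (A1)} and {\bf (A2)},
$$
(\EE\J)\Q=\lambda\Q,\qquad \lambda\Q\preceq\I,\qquad C\ge\lambda n,\qquad K^{-1}\le\lambda\le K,\qquad K^{-1}\le\sigma^2\le K .
$$
In particular $\|\Q\|\le K$ and $\lambda n\le V\le2\lambda n$. With $\tau^2=T(T+n)$,
\begin{equation}\label{sizeTheta}
K^{-1}L\tau^2\le\Theta^2\le KL\tau^2 .
\end{equation}
\end{proposition}

The proof is given in Appendix \ref{a-water}.

\subsection*{Summary of the main notations}

The table also lists the quantities introduced in Sections \ref{sec-tools} and \ref{sec-clt}.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Random & Depending on the codeword & Depending only on the model\\
\hline\hline
$\Sg$, $I$, $\J$ & $a(\X)=\|\X\|_4^4+n\tau^2$ & $C$, $\Q$, $\lambda$\\
$g=1+\|\G\|$ & $v(\X)=\var(\imath)$ & $\sigma^2$, $V$, $\Theta$\\
$\imath$: information density & ${\cal S}$: heavy blocks & $\tau^2=T(T+n)$\\
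$\varphi,\psi$: output statistics & $A=\sum_{\ell\notin{\cal S}}a(\X_\ell)$ & $d=nL$, $\Lambda=d^{1/32}$\\
\hline
\end{tabular}
\end{center}

\subsection{Statement of the main results}

Theorem \ref{t-main} is a non-asymptotic statement for the general model. Theorem \ref{t-kron} makes it explicit for large Rayleigh channels.

\begin{theorem}\label{t-main}
Assume {\bf (A1)} and {\bf (A2)}. For all $N,n,T,L$ and $M$,
\begin{equation}\label{main}
\left|\,\varepsilon^*(M)-\Phi\!\left(\frac{\log M-LTC}{\Theta}\right)\right|\le\frac{K}{(nL)^{1/40}} ,
\end{equation}
where $K$ depends only on $\kappa$. The same bound holds for the maximal error probability.
\end{theorem}

Thus, for every $\varepsilon\in(0,1)$, the largest code with error probability at most $\varepsilon$ has size $M^*$ given by
$$
\log M^*=LTC+\Theta\left(\Phi^{-1}(\varepsilon)+o(1)\right)\qquad\text{as } nL\to\infty,
$$
however $T$ varies. For fixed $N$, $n$ and $T$, the dispersion per channel use is $T\sigma^2+V$, under the sole constraint \eqref{power}.

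Consider now $\G=\sqrt{\rho/n}\,\D^{1/2}\boldsymbol\Xi\widetilde\D^{1/2}$, where $\rho>0$ is fixed, $\boldsymbol\Xi$ has i.i.d.\ ${\cal CN}(0,1)$ entries, $\D\succeq0$ is diagonal and $\widetilde\D\succ0$. Put $\widetilde\D_Q=\widetilde\D^{1/2}\Q\widetilde\D^{1/2}$. Following \cite{hklnp}, let $(\delta,\tilde\delta)$ be the unique positive solution of
$$
\delta=\frac1n\tr\D(\I+\rho\tilde\delta\D)^{-1},\qquad
\tilde\delta=\frac1n\tr\widetilde\D_Q(\I+\rho\delta\widetilde\D_Q)^{-1},
$$
and set
\begin{align*}
C_0&=\log\det(\I+\rho\tilde\delta\D)+\log\det(\I+\rho\delta\widetilde\D_Q)-n\lambda_0,\qquad \lambda_0=\rho\delta\tilde\delta,\\
\sigma_0^2&=-\log\Big(1-\frac{\rho^2}{n^2}\,\tr\big[\D^2(\I+\rho\tilde\delta\D)^{-2}\big]\,\tr\big[\widetilde\D_Q^2(\I+\rho\delta\widetilde\D_Q)^{-2}\big]\Big).
\end{align*}

\begin{theorem}\label{t-kron}
Let $L=1$, $n\to\infty$ and $N/n\to c\in(0,\infty)$. Assume that $\|\D\|$, $\|\widetilde\D\|$, $\|\widetilde\D^{-1}\|$ and $n/\tr\D$ stay bounded. Then
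\begin{equation}\label{kron}
\sup_{T,M}\left|\,\varepsilon^*(M)-\Phi\!\left(\frac{\log M-TC_0}{\sqrt{T^2\sigma_0^2+T(2\lambda_0n-\lambda_0^2\tr\Q^2)}}\right)\right|\longrightarrow0 .
\end{equation}
In particular, let $\D=\I$, $\widetilde\D=\I$, $T/n\to\beta\in(0,\infty)$ and $(\log M-TC_0)/\sqrt{nT}\to r\in\mathbb R$. Then
\begin{equation}\label{iid}
\varepsilon^*(M)\longrightarrow\Phi(r/\theta),\qquad
\theta^2=-\beta\log\Big(1-\frac{\lambda_*^2}{c}\Big)+\lambda_*(2-\lambda_*),
\end{equation}
where $\lambda_*$ is the root in $(0,\min(1,c))$ of $\lambda_*=\rho(1-\lambda_*)(c-\lambda_*)$.
\end{theorem}

\begin{remark}
Equation \eqref{iid} answers the question of \cite{hcp}. The lower bound given there is $1/2$ for $r>0$. For $r\le0$ it is $\Phi(r/\theta_-)$, where, in the present notation,
$$
\theta_-^2=\theta^2-\frac{\lambda_*^2(1-\lambda_*)^2}{c-\lambda_*^2} .
$$
This is the variance for codewords with $\X\X^*=T\I$. By \eqref{iid}, that bound is not attained for any $r\neq0$.
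\end{remark}

\begin{remark}
Some condition like {\bf (A2)} is needed. With one receive antenna the capacity-achieving input is not unique, and orthogonal designs can lower the dispersion \cite{cp}. We do not treat that case, nor the non-Gaussian fading laws allowed in \cite{cp}. The exponent $1/40$ has not been optimized.
\end{remark}

\section{Mathematical Tools and Some Useful Results}\label{sec-tools}

We first recall some elementary bounds and two coding lemmas, and then the Gaussian tools. The last two subsections apply these tools to a single block.

\subsection{General results}

\subsubsection{Matrix inequalities}
We use $\|{\bf A}\|\le\|{\bf A}\|_4\le\|{\bf A}\|_2$, $\|{\bf AB}\|_p\le\|{\bf A}\|\,\|{\bf B}\|_p$ and $\|{\bf AB}\|_2\le\|{\bf A}\|_4\|{\bf B}\|_4$. If ${\bf A}$ has $T$ columns, then
\begin{equation}\label{rank}
\|{\bf A}\|_2^2\le\sqrt T\,\|{\bf A}\|_4^2 .
\end{equation}

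\subsubsection{Moments and tails}
Let $g=1+\|\G\|$. Adding independent centered Gaussian rows to $\G^\circ$ turns it into a matrix with i.i.d.\ ${\cal CN}(0,\kappa/n)$ entries. Jensen's inequality therefore gives $\EE g\le K$. Gaussian concentration \cite{led} then yields $\PP(g>K+t)\le e^{-t^2/\kappa}$.

Let $\X^0$ be an $n\times T$ matrix with i.i.d.\ ${\cal CN}(0,\Q)$ columns, independent of $(\G,\W)$. We have $\EE\|\W\|_4^4=NT(N+T)$, the norm $\|\cdot\|_4$ is $1$-Lipschitz, and $\|\Q\|\le K$. Hence
\begin{equation}\label{mom}
\EE g^p\le K,\qquad \EE\|\W\|_4^p+\EE\|\X^0\|_4^p\le K(n\tau^2)^{p/4}.
\end{equation}
Let $d=nL$, and take $L$ independent copies of $(\G,\W,\X^0)$. Chernoff's bound and a union bound show that, with probability at least $1-K/d$,
\begin{equation}\label{tails}
\max_\ell g_\ell^2\le K\log(2d),\qquad \max_\ell\big(\|\W_\ell\|_2^2+\|\X^0_\ell\|_2^2\big)\le KnT\log(2d).
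\end{equation}

\subsubsection{Two coding lemmas}
Let $p_{\underline\X}$ be the density of $(\Y_\ell)$ given $(\G_\ell)$ when $\underline\X$ is sent, and let $\PP_{\underline\X}$ be the corresponding probability. The first lemma is a standard variant of the bound of Verd\'u and Han \cite{vh}.

\begin{lemma}\label{l-conv}
Let $q\ge0$ be a function of $(\G_\ell,\Y_\ell)_\ell$ whose integral over $(\Y_\ell)$ is always at most $1$. For every $t>0$,
$$
\varepsilon^*(M)\ge\inf_{\underline\X}\PP_{\underline\X}\Big(\log\frac{p_{\underline\X}}{q}\le\log M-t\Big)-e^{-t},
$$
where the infimum is over the codewords satisfying \eqref{power}.
\end{lemma}
\begin{IEEEproof}
Given the fading, the decoding regions are disjoint. Summed over the $M$ codewords, the probability of decoding correctly while $p_{\underline\X}\le Me^{-t}q$ is therefore at most $Me^{-t}$. Divide by $M$.
\end{IEEEproof}

\begin{lemma}[Feinstein \cite{fei}]\label{l-ach}
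Let $P$ be a probability on a set ${\cal X}$ of codewords, and let $\bar p=\int p_{\underline\X}\,dP$. For every $t>0$ there is a code in ${\cal X}$, of size $M$, whose maximal error probability is at most
$$
\sup_{\underline\X\in{\cal X}}\PP_{\underline\X}\Big(\log\frac{p_{\underline\X}}{\bar p}\le\log M+t\Big)+e^{-t}.
$$
\end{lemma}

\subsection{Gaussian tools}

In this subsection $\xi$ is a standard real Gaussian vector. The functions are smooth, and they and their derivatives are polynomially bounded.

\subsubsection{Integration by parts}
Let $\xi'$ be an independent copy of $\xi$, and let $\xi_t=t\xi+\sqrt{1-t^2}\,\xi'$. Differentiate $\EE[f(\xi_t)h(\xi)]$ in $t$ and apply the formula $\EE[\xi_jf]=\EE[\partial_jf]$ to $\xi$ and to $\xi'$. The second derivatives cancel, which leaves the known identity \cite{hps}
\begin{equation}\label{ipp}
\cov(f,h)=\int_0^1\EE\big[\nabla f(\xi_t)\cdot\nabla h(\xi)\big]\,dt .
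\end{equation}

\subsubsection{Poincar\'e--Nash inequality}
Taking $h=f$ in \eqref{ipp} gives $\var(f)\le\EE|\nabla f|^2$.

We regard $(\G^\circ,\W)$ as a linear image of $\xi$, and gradients and Hessians always refer to $\xi$. By {\bf (A1)}, a unit change of $\xi$ changes $\G$ by at most $\sqrt{\kappa/n}$, and $\W$ by at most $1$, in the norm $\|\cdot\|_2$. Write $Df$ for the derivative of $f$ when $(\G,\W)$ moves in the direction $(\De,\De')$. Then
\begin{equation}\label{pn}
|Df|\le\alpha\|\De\|_2+\alpha'\|\De'\|_2\quad\Longrightarrow\quad
\var(f)\le\EE|\nabla f|^2\le K\,\EE\Big[\frac{\alpha^2}{n}+\alpha'^2\Big].
\end{equation}

The two tools combine into the following normal approximation, which is a version of the second order Poincar\'e inequality of \cite{cha}.

\begin{proposition}\label{p-clt}
Let $F=\sum_\ell f_\ell(\xi^\ell)$, where the $\xi^\ell$ are independent and the $f_\ell$ are real. Let $\omega^2=\var(F)>0$ and
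$$
\eta^2=\omega^{-4}\sum_\ell\big(\EE|\nabla f_\ell|^4\big)^{1/2}\big(\EE\|\nabla^2f_\ell\|^4\big)^{1/2}.
$$
Then $\sup_x|\PP(F-\EE F\le x)-\Phi(x/\omega)|\le K\sqrt\eta$.
\end{proposition}
\begin{IEEEproof}
We may assume that $\EE F=0$, $\omega=1$ and $\eta<1$. Let
$$
\Gamma_\ell=\int_0^1\EE\big[\nabla f_\ell(\xi^\ell)\cdot\nabla f_\ell(\xi^\ell_t)\,\big|\,\xi^\ell\big]\,dt,\qquad \Gamma=\sum_\ell\Gamma_\ell .
$$
By \eqref{ipp}, $\EE\Gamma=1$ and $\EE[Fe^{\mathbf iuF}]=\mathbf iu\,\EE[\Gamma e^{\mathbf iuF}]$. The gradient of $\Gamma_\ell$ is the conditional average of
$$
\nabla^2f_\ell(\xi^\ell)\nabla f_\ell(\xi^\ell_t)+t\,\nabla^2f_\ell(\xi^\ell_t)\nabla f_\ell(\xi^\ell).
$$
The Poincar\'e--Nash and Cauchy--Schwarz inequalities thus give $\var(\Gamma)=\sum_\ell\var(\Gamma_\ell)\le(3\eta/2)^2$. Consequently $\chi(u)=\EE e^{\mathbf iuF}$ satisfies
$$
\chi'(u)=-u\chi(u)+u\,e(u),\qquad |e(u)|\le3\eta/2 .
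$$
Integrating, we get $|\chi(u)-e^{-u^2/2}|\le\frac32\eta(1-e^{-u^2/2})$. Esseen's smoothing inequality \cite[Ch.~XVI]{fel}, with cutoff $1/\eta$, bounds the Kolmogorov distance by $K\eta\log(e/\eta)\le K\sqrt\eta$.
\end{IEEEproof}

\subsubsection{Distance to a set}
We also need Maurey's inequality \cite{mau}. For a vector ${\bf z}$ with i.i.d.\ ${\cal CN}(0,1)$ entries and a Borel set ${\cal T}$, it states that
\begin{equation}\label{maurey}
\EE\exp\big(\tfrac12\operatorname{dist}({\bf z},{\cal T})^2\big)\le1/\PP({\bf z}\in{\cal T}).
\end{equation}

\subsection{The information density of one block}

When the input is $\X^0$, the output given $\G$ has i.i.d.\ ${\cal CN}(0,\Sg)$ columns. Call its density $q_0(\Y|\G)$. For an input $\X$ and $\Y=\G\X+\W$, the logarithm of the ratio of the channel density to $q_0$ is
$$
\imath=TI+\tr\Y^*\Sg^{-1}\Y-\|\W\|_2^2 .
$$
For deterministic $\X$, put $v(\X)=\var(\imath)$ and $a(\X)=\|\X\|_4^4+n\tau^2$.

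\begin{proposition}\label{p-block}
For every deterministic $\X$,
\begin{gather}
\EE\imath=T(C-\lambda n)+\tr\big[(\EE\J)\X\X^*\big],\label{mean}\\
\EE|\nabla\imath|^4\le K\frac{a(\X)^2}{n^2},\qquad \EE\|\nabla^2\imath\|^4\le K\frac{a(\X)^2}{n^4},\qquad v(\X)\le K\frac{a(\X)}n .\label{derivs}
\end{gather}
Moreover $\EE v(\X^0)=T(T\sigma^2+V)=\Theta^2/L$.
\end{proposition}

The proof is given in Appendix \ref{a-block}.

\subsection{Estimating the variance from the output}

The next result is the key to the converse. It provides an unbiased and concentrated estimator of $v(\X)$ that does not use $\X$. Let $\psi(\G,\Y)=\|\Y\|_4^4/n$.

\begin{proposition}\label{p-est}
There is a real polynomial $\varphi(\G,\Y)$ such that, for every deterministic $\X$,
\begin{equation}\label{unbiased}
\EE\,\varphi(\G,\G\X+\W)=v(\X).
\end{equation}
Moreover, each $f\in\{\varphi,\psi\}$ has the following properties.
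\begin{enumerate}
\item Let $u=(\|\Y\|_4^4+n\tau^2)^{1/4}$. When $(\G,\Y)$ moves in the direction $(\De,\De')$,
\begin{equation}\label{lip}
|Df|\le\frac{Kg^4}{n}\big(u^4\|\De\|+u^3\|\De'\|_4\big).
\end{equation}
\item For deterministic $\X$ and for the Gaussian input $\X^0$ respectively,
\begin{equation}\label{varf}
\var f(\G,\G\X+\W)\le K\frac{a(\X)^2}{n^3},\qquad \var f(\G,\G\X^0+\W)\le K\frac{\tau^4}{n}.
\end{equation}
\end{enumerate}
\end{proposition}

The proof is given in Appendix \ref{a-est}. We write
$$
m_f(\X)=\EE f(\G,\G\X+\W),\qquad \bar f=\EE\, m_f(\X^0).
$$
Thus $m_\varphi=v$ and $\bar\varphi=\Theta^2/L$.

For $\psi$, Jensen's inequality gives $nm_\psi(\X)\ge\|\EE\Y^*\Y\|_2^2$, and {\bf (A2)} gives $\EE\Y^*\Y\succeq\kappa^{-1}\X^*\X$. Together with \eqref{mom}, this shows that
\begin{equation}\label{psi}
\kappa^{-2}\|\X\|_4^4\le n\,m_\psi(\X)\le Ka(\X),\qquad \bar\psi\le K\tau^2 .
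\end{equation}

\section{Fluctuations of the Information Density of a Codeword}\label{sec-clt}

Let $d=nL$ and $\Lambda=d^{1/32}$. The left side of \eqref{main} is at most $1$. We may therefore assume from now on that $d$ exceeds any given constant depending only on $\kappa$.

\subsection{Heavy blocks and regular codewords}

Fix a codeword $\underline\X$. Call the block $\ell$ \emph{heavy} if $\|\X_\ell\|_2^2>\Lambda nT$, and \emph{light} otherwise. Let ${\cal S}$ be the set of heavy blocks and let $E_{\cal S}=\sum_{\ell\in{\cal S}}\|\X_\ell\|_2^2$. By \eqref{power}, $|{\cal S}|\le L/\Lambda$. A primed sum runs over the $L'=L-|{\cal S}|\ge L/2$ blocks outside ${\cal S}$. Put
$$
F=\sump\imath_\ell,\qquad A=\sump a(\X_\ell)\ \ge\ L'n\tau^2 .
$$

Equation \eqref{mean}, together with $\EE\J\preceq\lambda\I$, $C\ge\lambda n$ and \eqref{power}, gives
\begin{equation}\label{meanF}
\EE F\le L'T(C-\lambda n)+\lambda(LnT-E_{\cal S})\le LTC-\lambda E_{\cal S}.
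\end{equation}

For a light block, $a(\X_\ell)\le\|\X_\ell\|_2^4+n\tau^2\le2\Lambda^2n^2\tau^2$. Also $a(\X_\ell)\le A$. Hence
\begin{equation}\label{lyap}
\frac{1}{nA^2}\sump a(\X_\ell)^2\le\min\Big(\frac1n,\frac{4\Lambda^2}{L}\Big)\le\frac{2\Lambda}{\sqrt d}=2\Lambda^{-15}.
\end{equation}
This bound is what allows large $n$ and large $L$ to be treated together.

We call $\underline\X$ \emph{regular} if
\begin{equation}\label{regular}
\Big|\sump\big(m_f(\X_\ell)-\bar f\big)\Big|\le\frac{3A}{n\Lambda}\qquad\text{for } f=\varphi \text{ and } f=\psi .
\end{equation}

\subsection{The CLT for regular codewords}

\begin{proposition}\label{p-reg}
If $\underline\X$ is regular, then $\sup_x|\PP_{\underline\X}(F-\EE F\le x)-\Phi(x/\Theta)|\le K/\Lambda$.
\end{proposition}
\begin{IEEEproof}
By \eqref{psi} and by \eqref{regular} for $\psi$,
$$
\kappa^{-2}(A-L'n\tau^2)\le KL'n\tau^2+3A/\Lambda .
$$
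Since $\Lambda$ is large, $A\le KLn\tau^2$. Now \eqref{regular} for $\varphi$ and \eqref{sizeTheta} yield
$$
\omega^2:=\var(F)=\sump v(\X_\ell)=\frac{L'}{L}\Theta^2+{\cal O}\Big(\frac{L\tau^2}{\Lambda}\Big)=\Theta^2\big(1+{\cal O}(\Lambda^{-1})\big).
$$
In particular $\omega^2\ge A/(Kn)$. By \eqref{derivs} and \eqref{lyap}, the quantity $\eta$ of Proposition \ref{p-clt} satisfies
$$
\eta^2\le\frac{K}{n^3\omega^4}\sump a(\X_\ell)^2\le K\Lambda^{-15}.
$$
It remains to note that $\sup_x|\Phi(x/\omega)-\Phi(x/\Theta)|\le K/\Lambda$.
\end{IEEEproof}

\section{The Converse Bound: Proof of Theorem \ref{t-main}, First Part}\label{sec-conv}

In this section we prove that
\begin{equation}\label{lower}
\varepsilon^*(M)\ge\Phi\!\left(\frac{\log M-LTC}{\Theta}\right)-\frac{K\log(eL)}{\Lambda}.
\end{equation}

\subsection*{Outline of the proof}

We apply Lemma \ref{l-conv} with a single function $q$ that serves for all codewords.
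\begin{enumerate}
\item[A.] We construct $q$. On the light blocks, we increase the Gaussian density $q_0$ by a factor that grows with the distance from the output to a typical set. On the heavy blocks, we replace $q_0$ by a much wider density.
\item[B.] We show that the output of an irregular codeword is far from the typical set. The gain exceeds the standard deviation of $F$ by a factor of order $\Lambda$.
\item[C.] We show that the heavy blocks contribute less than the loss $\lambda E_{\cal S}$ in \eqref{meanF}. Regular codewords are then handled by Proposition \ref{p-reg}, and the others by step B.
\end{enumerate}

\subsection{Construction of the auxiliary density}

Let ${\cal S}$ be any set of at most $L/\Lambda$ blocks. Given the fading, let ${\cal T}_{\cal S}$ be the set of all $(\Y_\ell)_{\ell\notin{\cal S}}$ such that
\begin{equation}\label{typ}
\Big|\sump\big(f(\G_\ell,\Y_\ell)-\bar f\big)\Big|\le\frac{L'\tau^2}{\Lambda}\quad\text{for } f=\varphi,\psi,
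\qquad \max_{\ell\notin{\cal S}}\|\Y_\ell\|_2^2\le\Lambda^2nT .
\end{equation}

Suppose that the inputs are independent copies of $\X^0$. By \eqref{varf} and Chebyshev's inequality, the first condition fails with probability at most $K\Lambda^2/d$. The second holds on the event \eqref{tails}.

Call the fading \emph{good} if ${\cal T}_{\cal S}$ has probability at least $1/2$ under $\prod_{\ell\notin{\cal S}}q_0(\cdot|\G_\ell)$. By Markov's inequality, the fading is good with probability at least $1-K\Lambda^2/d$. For good fading, define
$$
\varrho_{\cal S}^2=\inf_{(\Y'_\ell)\in{\cal T}_{\cal S}}\ \sump\big\|\Sg_\ell^{-1/2}(\Y_\ell-\Y_\ell')\big\|_2^2 .
$$
Otherwise set $\varrho_{\cal S}=0$.

Let $q_1(\Y|\G)$ be the density of a matrix with i.i.d.\ ${\cal CN}(0,1+L\|\G\|^2)$ entries, and define
$$
q=\sum_{|{\cal S}|\le L/\Lambda}\frac{L^{-|{\cal S}|}}{2e}\;e^{\varrho_{\cal S}^2/2}\prod_{\ell\notin{\cal S}}q_0(\Y_\ell|\G_\ell)\prod_{\ell\in{\cal S}}q_1(\Y_\ell|\G_\ell).
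$$
Under $q_0$, the matrix $\Sg^{-1/2}\Y$ has i.i.d.\ ${\cal CN}(0,1)$ entries. By \eqref{maurey}, the term indexed by ${\cal S}$ therefore has integral at most $L^{-|{\cal S}|}/e$. Since $\sum_{\cal S}L^{-|{\cal S}|}\le(1+1/L)^L\le e$, the function $q$ is admissible in Lemma \ref{l-conv}.

Now fix a codeword, and let ${\cal S}$ be its set of heavy blocks. Keeping only the corresponding term of $q$, we obtain
\begin{equation}\label{ratio}
\log\frac{p_{\underline\X}}{q}\le F-\frac{\varrho_{\cal S}^2}{2}+\sum_{\ell\in{\cal S}}h_\ell+2,
\end{equation}
where
$$
h_\ell=\log L+NT\log(1+L\|\G_\ell\|^2)+2nT+\|\W_\ell\|_2^2 .
$$
Here we used $\|\Y_\ell\|_2^2\le2\|\G_\ell\|^2LnT+2\|\W_\ell\|_2^2$, which follows from \eqref{power}.

\subsection{Irregular codewords are far from the typical set}

\begin{proposition}\label{p-irr}
If $\underline\X$ is not regular, then, with $\PP_{\underline\X}$-probability at least $1-K/\Lambda$,
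$$
\varrho_{\cal S}^2\ge K^{-1}\Lambda\sqrt{A/n}.
$$
\end{proposition}
\begin{IEEEproof}
By \eqref{varf}, \eqref{lyap} and Chebyshev's inequality, the bounds
\begin{equation}\label{conc}
\Big|\sump\big(f(\G_\ell,\Y_\ell)-m_f(\X_\ell)\big)\Big|\le\frac{A}{n\Lambda},\qquad f=\varphi,\psi,
\end{equation}
hold with probability at least $1-K\Lambda^{-13}$. We work on the event where \eqref{conc} holds, the fading is good, and $g_\ell$ and $\W_\ell$ satisfy \eqref{tails}. This event has probability at least $1-K/\Lambda$. On it, every light block satisfies
$$
\|\Y_\ell\|_2^2\le K\Lambda nT\log(2d)\le\Lambda^2nT .
$$

Take any $(\Y'_\ell)\in{\cal T}_{\cal S}$. Put $\De_\ell=\Y_\ell-\Y'_\ell$ and $g_*=\max_\ell g_\ell$. Let $f$ be a statistic for which \eqref{regular} fails. Since $L'\tau^2\le A/n$, the bounds \eqref{typ} and \eqref{conc} imply
$$
\Big|\sump\big(f(\G_\ell,\Y_\ell)-f(\G_\ell,\Y'_\ell)\big)\Big|\ge\frac{A}{n\Lambda}.
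$$

The same bounds for $\psi$, together with \eqref{psi}, show that the primed sums of $\|\Y_\ell\|_4^4$ and of $\|\Y'_\ell\|_4^4$ are at most $KA$. By convexity, this remains true along the segment from $(\Y_\ell)$ to $(\Y'_\ell)$. Integrating \eqref{lip} along the segment and using H\"older's inequality, we get
$$
\frac{A}{n\Lambda}\le\frac{Kg_*^4}{n}\,A^{3/4}\Big(\sump\|\De_\ell\|_4^4\Big)^{1/4}.
$$

Let $U=\sum'\|\De_\ell\|_2^2$. Each $\|\De_\ell\|_2^2$ is at most $U$, and also at most $4\Lambda^2nT$. Therefore
$$
\frac{A}{K\Lambda^4g_*^{16}}\le\sump\|\De_\ell\|_2^4\le U\min(U,4\Lambda^2nT).
$$
This gives two lower bounds on $U$:
$$
U\ge\frac{\sqrt n\,\sqrt{A/n}}{K\Lambda^2g_*^8},\qquad
U\ge\frac{A}{K\Lambda^6g_*^{16}\,nT}\ge\frac{\sqrt L\,\sqrt{A/n}}{K\Lambda^6g_*^{16}} .
$$
The last step uses $A\ge LnT^2/2$. As $\max(\sqrt n,\sqrt L)\ge d^{1/4}=\Lambda^8$, we conclude that $U\ge\Lambda^2\sqrt{A/n}/(Kg_*^{16})$.

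Finally, $\|\Sg_\ell\|\le Kg_*^2$ and $g_*^{18}\le K\log^9(2d)\le K\Lambda$. Hence
$$
\sump\|\Sg_\ell^{-1/2}\De_\ell\|_2^2\ge\frac{U}{Kg_*^2}\ge K^{-1}\Lambda\sqrt{A/n} .
$$
Taking the infimum over $(\Y'_\ell)$ proves the claim.
\end{IEEEproof}

\subsection{End of the proof}

We first show that, for every codeword and every real $x$,
\begin{equation}\label{all}
\PP_{\underline\X}\big(F-\EE F-\varrho_{\cal S}^2/2\le x\big)\ge\Phi(x/\Theta)-K/\Lambda .
\end{equation}
For a regular codeword, this follows from Proposition \ref{p-reg}, because $\varrho_{\cal S}^2\ge0$.

For an irregular codeword, \eqref{derivs} gives $\var(F)\le KA/n$, and \eqref{sizeTheta} gives $\Theta^2\le KA/n$. By Proposition \ref{p-irr} and Chebyshev's inequality, there is a constant $c_0>0$, depending only on $\kappa$, such that
$$
\PP_{\underline\X}\big(F-\EE F-\varrho_{\cal S}^2/2\le-c_0\Lambda\Theta\big)\ge1-K/\Lambda .
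$$
This proves \eqref{all} for $x\ge-c_0\Lambda\Theta$. For smaller $x$ we have $\Phi(x/\Theta)\le K/\Lambda$, so \eqref{all} holds trivially.

We turn to the heavy blocks. The $h_\ell$ are nonnegative, and $\EE h_\ell\le KnT\log(eL)$. Since $E_{\cal S}\ge|{\cal S}|\Lambda nT$ and $\lambda\ge K^{-1}$, Markov's inequality gives
$$
\PP_{\underline\X}\Big(\sum_{\ell\in{\cal S}}h_\ell>\lambda E_{\cal S}\Big)\le\frac{K\log(eL)}{\Lambda}.
$$
Outside this event, \eqref{meanF} and \eqref{ratio} yield
$$
\log\frac{p_{\underline\X}}q\le LTC+2+\big(F-\EE F-\varrho_{\cal S}^2/2\big).
$$
Lemma \ref{l-conv} with $t=\log\Lambda$, combined with \eqref{all}, now gives
$$
\varepsilon^*(M)\ge\Phi\!\left(\frac{\log M-LTC-2-\log\Lambda}{\Theta}\right)-\frac{K\log(eL)}{\Lambda}.
$$
By \eqref{sizeTheta}, $\Theta\ge\sqrt d/K$, so $(2+\log\Lambda)/\Theta\le K/\Lambda$. This proves \eqref{lower}.

\section{Achievability and Explicit Formulas: End of the Proofs}\label{sec-ach}

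\subsection{Proof of Theorem \ref{t-main}, second part}

Let ${\cal X}$ be the set of regular codewords that have no heavy block, whose columns lie in the range of $\Q$, and for which
\begin{equation}\label{shell}
LnT-\Lambda^{-1}\sqrt{LnT}\le\sum_\ell\|\X_\ell\|_2^2\le LnT .
\end{equation}
Draw $\X_1,\dots,\X_L$ as independent copies of $\X^0$. We claim that the result belongs to ${\cal X}$ with probability at least $1/(K\Lambda)$.

The total energy is a sum of independent exponential variables, each with mean at most $\|\Q\|\le K$. Its mean is $LnT$, and its variance $LT\tr\Q^2$ lies between $LnT$ and $KLnT$. By the Berry--Esseen theorem \cite[Ch.~XVI]{fel}, the event \eqref{shell} has probability at least $1/(K\Lambda)-K/\sqrt d$.

By \eqref{tails}, a heavy block occurs with probability at most $K/d$. Conditional expectation reduces variance, so \eqref{varf} gives $\var\, m_f(\X^0)\le K\tau^4/n$. Chebyshev's inequality then shows that
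$$
\Big|\sum_\ell\big(m_f(\X_\ell)-\bar f\big)\Big|\le\frac{L\tau^2}{\Lambda},\qquad f=\varphi,\psi,
$$
except with probability $K\Lambda^2/d$. In the absence of heavy blocks, this implies \eqref{regular}. The claim follows.

Let $P$ be the Gaussian law conditioned on ${\cal X}$. Its output density satisfies $\bar p\le K\Lambda\prod_\ell q_0(\Y_\ell|\G_\ell)$. For $\underline\X\in{\cal X}$, it follows that
$$
\log(p_{\underline\X}/\bar p)\ge F-\log(K\Lambda).
$$
The matrix $\EE\J$ acts as multiplication by $\lambda$ on the range of $\Q$. Hence \eqref{mean} and \eqref{shell} give $\EE F\ge LTC-K\Theta/\Lambda$.

Apply Lemma \ref{l-ach} with $t=\log\Lambda$, and then Proposition \ref{p-reg}. We obtain a code of size $M$ whose maximal error probability is at most
$$
\Phi\!\left(\frac{\log M-LTC+K\Theta/\Lambda+\log(K\Lambda^2)}{\Theta}\right)+\frac K\Lambda
\ \le\ \Phi\!\left(\frac{\log M-LTC}{\Theta}\right)+\frac K\Lambda .
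$$
The average error probability never exceeds the maximal one, and $\log(eL)/\Lambda\le Kd^{-1/40}$. In view of \eqref{lower}, Theorem \ref{t-main} is proved.

\subsection{Proof of Theorem \ref{t-kron}}

Here $\R_i=\rho D_{ii}\widetilde\D/n$. The antennas can be split into two groups, each of which carries at least $\frac12\tr\D-\|\D\|$ of the trace of $\D$. So {\bf (A1)} and {\bf (A2)} hold for large $n$, with a fixed $\kappa$.

By Proposition \ref{p-water}, $\widetilde\D_Q$ has bounded norm. Its normalized trace is bounded away from zero, because $\tr\Q=n$ and $\widetilde\D^{-1}$ is bounded. These properties, for both $\D$ and $\widetilde\D_Q$, are the hypotheses of \cite{hklnp}. Theorems 1 and 2 and Proposition 2 of that paper, and the resolvent estimate in its Section IV-B, give
$$
C=C_0+{\cal O}(1/n),\qquad \EE\tr(\I-\Sg^{-1})=n\lambda_0+{\cal O}(1/n),\qquad
\frac{I-C_0}{\sigma_0}\xrightarrow{\ {\cal L}\ }{\cal N}(0,1),
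$$
with $\sigma_0$ bounded away from $0$ and $\infty$.

Since $\EE\tr(\I-\Sg^{-1})=\tr(\EE\J)\Q=\lambda n$, we have $\lambda-\lambda_0\to0$. Next let $\mu_4=\EE(I-C)^4$. We have $|\nabla I|\le Kg$ (see Appendix \ref{a-water}), so the Poincar\'e--Nash inequality applied to $(I-C)^2$ gives $\mu_4\le\sigma^4+K\mu_4^{1/2}$. Thus $\mu_4$ is bounded, the variance converges in the CLT, and $\sigma/\sigma_0\to1$.

The denominator in \eqref{kron} is therefore $\Theta(1+o(1))$, uniformly in $T$. Moreover $T|C-C_0|/\Theta={\cal O}(1/n)$. Theorem \ref{t-main} now gives \eqref{kron}.

If $\D=\I$ and $\widetilde\D=\I$, concavity and unitary invariance allow us to take $\Q=\I$. With $c_n=N/n$, the equations for $(\delta,\tilde\delta)$ become $\tilde\delta=1-\lambda_0$ and $\delta=c_n-\lambda_0$. Hence
$$
\lambda_0=\rho(1-\lambda_0)(c_n-\lambda_0),\qquad \sigma_0^2=-\log(1-\lambda_0^2/c_n).
$$
Letting $n\to\infty$ in \eqref{kron} yields \eqref{iid}.

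\appendix

\subsection{Proof of Proposition \ref{p-water}}\label{a-water}

\subsubsection{The optimality conditions}
The gradient of $\EE\log\det(\I+\G\Q\G^*)$ with respect to $\Q$ is $\EE\J$. Optimality gives $\tr(\EE\J)\Q'\le\tr(\EE\J)\Q$ for every admissible $\Q'$. Take $\Q'$ of rank one, along a top eigenvector of $\EE\J$. This gives $\tr(\lambda\I-\EE\J)\Q\le0$. Both factors are nonnegative matrices, so $(\EE\J)\Q=\lambda\Q$.

Taking expectations in $\Q^{1/2}\J\Q^{1/2}\preceq\I$ gives $\lambda\Q\preceq\I$. Taking expectations in $I\ge\tr(\I-\Sg^{-1})=\tr\J\Q$ gives $C\ge\lambda n$.

\subsubsection{Bounds on $\lambda$}
We have $\lambda\le\EE\|\G\|^2\le K$. In the other direction, the Cauchy--Schwarz inequality and {\bf (A2)} yield
$$
\lambda n\ge\EE\tr\G^*\Sg^{-1}\G\ge\frac{(\EE\tr\G^*\G)^2}{\EE\tr\G^*\Sg\G}\ge\frac{(n/\kappa)^2}{n\,\EE(\|\G\|^2+\|\G\|^4)}\ge\frac nK .
$$
Hence $\|\Q\|\le1/\lambda\le K$. Also $\lambda^2\tr\Q^2\le\lambda n$, which gives the bounds on $V$.

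\subsubsection{Bounds on $\sigma^2$}
When $\G$ moves in the direction $\De$,
\begin{equation}\label{dSigma}
D\Sg=\De\Q\G^*+\G\Q\De^*,\qquad \|D\Sg\|_2\le Kg\|\De\|_2 .
\end{equation}
Thus $|DI|=|\tr\Sg^{-1}D\Sg|\le Kg\sqrt n\,\|\De\|_2$. It follows that $|\nabla I|\le Kg$, and $\sigma^2\le K$ by \eqref{pn}.

For the lower bound, let $\xi$ be the vector of $2Nn$ real Gaussian variables that generates $\G^\circ$. Two integrations by parts give $\cov(I,|\xi|^2)=\EE\tr\nabla^2I$.

Add $z{\bf w}^*$ to the $i$-th row of $\G$, with $z\in\mathbb C$. The coefficient of $|z|^2$ in the expansion of $I$ is $[\Sg^{-1}]_{ii}\,{\bf w}^*\widetilde\Q{\bf w}$, where
$$
\widetilde\Q=\Q-\Q\J\Q=\Q^{1/2}\big(\I+\Q^{1/2}\G^*\G\Q^{1/2}\big)^{-1}\Q^{1/2}\succeq\frac{\Q}{Kg^2}.
$$
We sum over $i$ and over the columns ${\bf w}$ of $\R_i^{1/2}$. Since $[\Sg^{-1}]_{ii}\ge1/(Kg^2)$,
$$
\tr\nabla^2I=2\sum_i[\Sg^{-1}]_{ii}\tr\R_i\widetilde\Q\ge\frac{\tr(\B_1+\B_2)\Q}{Kg^4}\ge\frac{n}{Kg^4}.
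$$
Therefore $\cov(I,|\xi|^2)\ge n/K$. As $\var|\xi|^2=4Nn$, the Cauchy--Schwarz inequality gives $\sigma^2\ge K^{-1}$.

\subsection{Proof of Proposition \ref{p-block}}\label{a-block}

\subsubsection{Conditional mean and variance}
Let $\bS=\X\X^*$. Then
$$
\imath=TI+\tr\J\bS+2\operatorname{Re}\tr\W^*\Sg^{-1}\G\X-\tr\W^*(\I-\Sg^{-1})\W .
$$
Given $\G$, the last two terms are uncorrelated. Hence
\begin{align}
\EE[\imath\,|\,\G]&=T(I-\tr\J\Q)+\tr\J\bS,\label{cmean}\\
\var(\imath\,|\,\G)&=2\tr\G^*\Sg^{-2}\G\bS+T\tr(\I-\Sg^{-1})^2 .\label{cvar}
\end{align}
Equation \eqref{mean} follows from \eqref{cmean}.

\subsubsection{Derivatives}
Let $w=(\|\X\|_4^4+\|\W\|_4^4+n\tau^2)^{1/4}$. Then $w^2\ge T\sqrt n$, $w^2\ge n\sqrt T$ and $\|\Y\|_4\le Kgw$. When $(\G,\W)$ moves in the direction $(\De,\De')$,
\begin{align*}
D\imath={}&T\tr\Sg^{-1}D\Sg-\tr\Y^*\Sg^{-1}(D\Sg)\Sg^{-1}\Y\\
&+2\operatorname{Re}\tr\Y^*\Sg^{-1}\De\X+2\operatorname{Re}\tr(\Sg^{-1}\Y-\W)^*\De' .
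\end{align*}
By \eqref{dSigma}, each of the first three terms is at most $Kg^3w^2\|\De\|_2$ in absolute value. By \eqref{rank}, the last is at most $KgT^{1/4}w\|\De'\|_2\le Kgw^2\|\De'\|_2/\sqrt n$. Thus $|\nabla\imath|\le Kg^3w^2/\sqrt n$.

Now differentiate once more in the same direction. Every term is the trace of a product that contains exactly two factors among $\De$, $\De'$ and their adjoints. We bound these two factors in $\|\cdot\|_2$ and the others in spectral norm. There are three kinds of terms.
\begin{itemize}
\item A term with two factors $\De$ has either the prefactor $T$ or two factors among $\X,\Y$. It is at most $Kg^4w^2\|\De\|_2^2$.
\item A mixed term has one factor among $\X,\Y$. It is at most $Kg^4w\|\De\|_2\|\De'\|_2$.
\item A term with two factors $\De'$ is at most $K\|\De'\|_2^2$.
\end{itemize}
Since $w^2\ge n$, the total is at most $Kg^4w^2(\|\De\|_2+\|\De'\|_2/\sqrt n)^2$. Thus $\|\nabla^2\imath\|\le Kg^4w^2/n$.

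By \eqref{mom}, $\EE w^p\le Ka(\X)^{p/4}$. This gives the first two bounds in \eqref{derivs}. The third follows from the Poincar\'e--Nash inequality.

\subsubsection{The Gaussian input}
Take $\X=\X^0$. Given $\G$, the matrices ${\bf Z}=\Sg^{-1/2}\Y$ and $\W$ both have i.i.d.\ ${\cal CN}(0,1)$ entries. Their corresponding columns have cross-covariance $\Sg^{-1/2}$. Therefore $\imath-TI=\|{\bf Z}\|_2^2-\|\W\|_2^2$ has conditional mean zero and conditional variance $2T\tr(\I-\Sg^{-1})$. The total variance of $\imath$ is thus $T^2\sigma^2+2T\lambda n$.

By \eqref{mean}, the variance of $\EE[\imath\,|\,\X^0]$ is $T\tr((\EE\J)\Q)^2=T\lambda^2\tr\Q^2$. The difference of these two variances is $\EE v(\X^0)$, and it equals $T(T\sigma^2+V)$.

\subsection{Proof of Proposition \ref{p-est}}\label{a-est}

\subsubsection{The variance as a polynomial in $\bS$}
By \eqref{cmean} and \eqref{cvar}, $v(\X)=b_0+b_1(\bS)+b_2(\bS,\bS)$, where $b_0$ is a constant and
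\begin{align*}
b_1(\bS)&=2T\cov(I-\tr\J\Q,\ \tr\J\bS)+2\tr\big[\EE(\G^*\Sg^{-2}\G)\,\bS\big],\\
b_2(\bS,\bS')&=\cov(\tr\J\bS,\ \tr\J\bS').
\end{align*}
We regard $b_1$ as a complex linear form on all $n\times n$ matrices, and $b_2$ as a real bilinear form on Hermitian matrices.

From \eqref{dSigma} we get $\|D\J\|_2\le Kg^3\|\De\|_2$. Hence \eqref{pn} gives $\var(\tr\J\bS)\le K\|\bS\|_2^2/n$ for every matrix $\bS$. In particular $\var(I-\tr\J\Q)\le K$. Using also \eqref{rank}, we obtain, for Hermitian $\bS,\bS'$ and for $n\times T$ matrices $\X,\X'$,
\begin{equation}\label{forms}
\begin{split}
|b_2(\bS,\bS')|&\le\frac Kn\|\bS\|_2\|\bS'\|_2,\\
|b_1(\X\X'^*)|&\le K\Big(\frac T{\sqrt n}+\sqrt T\Big)\|\X\|_4\|\X'\|_4\le\frac{K\tau}{\sqrt n}\|\X\|_4\|\X'\|_4 .
\end{split}
\end{equation}

\subsubsection{Two independent unbiased estimators}
For $k=1,2$, let $\G^\circ_{(k)}$ and $\Y_{(k)}$ consist of the rows of $\G^\circ$ and $\Y$ indexed by ${\cal I}_k$. Put ${\bf P}_k=\Y_{(k)}\Y_{(k)}^*-T\I$, and define
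$$
\widehat\X_k=\B_k^{-1}\G_{(k)}^{\circ*}\Y_{(k)},\qquad
\widehat\bS_k=\B_k^{-1}\Big(\G_{(k)}^{\circ*}{\bf P}_k\G_{(k)}^{\circ}-\sum_{i\in{\cal I}_k}[{\bf P}_k]_{ii}\R_i\Big)\B_k^{-1}.
$$

Write ${\bf g}_i^*$ for the $i$-th row of $\G$, so that $\EE\,{\bf e}_i{\bf g}_i^*=\R_i$. This gives $\EE\widehat\X_k=\X$. Averaging over the noise replaces $[{\bf P}_k]_{ij}$ by ${\bf g}_i^*\bS{\bf g}_j$. Gaussian integration by parts gives
$$
\EE\big[{\bf e}_i({\bf g}_i^*\bS{\bf g}_j){\bf e}_j^*\big]=\R_i\bS\R_j+{\bf 1}_{i=j}\,\EE[{\bf g}_i^*\bS{\bf g}_i]\,\R_i .
$$
Summing over $i,j\in{\cal I}_k$ shows that $\EE\widehat\bS_k=\bS$.

For deterministic $\X$, the two groups of antennas are independent. Consequently
$$
\varphi=b_0+\operat\!ame{Re}b_1(\widehat\X_1\widehat\X_2^*)+b_2(\widehat\bS_1,\widehat\bS_2)
$$
satisfies \eqref{unbiased}.

\subsubsection{Derivatives}
We have $\|{\bf P}_k\|_2\le\|\Y\|_4^2+T\sqrt N\le Ku^2$ and $\|D{\bf P}_k\|_2\le2u\|\De'\|_4$. By {\bf (A1)}, every Hermitian matrix ${\bf P}$ satisfies
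$$
\Big\|\sum_iP_{ii}\R_i\Big\|_2\le\frac{\kappa}{\sqrt n}\sum_i|P_{ii}|\le K\|{\bf P}\|_2 .
$$
Since $\|\B_k^{-1}\|\le\kappa$ and $\|\G^\circ\|\le Kg$, it follows that
\begin{align*}
\|\widehat\X_k\|_4&\le Kgu, & \|D\widehat\X_k\|_4&\le Kg\big(u\|\De\|+\|\De'\|_4\big),\\
\|\widehat\bS_k\|_2&\le Kg^2u^2, & \|D\widehat\bS_k\|_2&\le Kg^2\big(u^2\|\De\|+u\|\De'\|_4\big).
\end{align*}
Inserting these bounds in \eqref{forms} and using $\tau/\sqrt n\le u^2/n$ proves \eqref{lip} for $\varphi$. For $\psi$, it follows from $|D\psi|\le4\|\Y\|_4^3\|\De'\|_4/n$.

\subsubsection{Variances}
Let $\Y=\G\X+\W$ and $a=a(\X)$. A change $(\De,\De'')$ of $(\G,\W)$ changes $\Y$ by $\De'=\De\X+\De''$, and
$$
\|\De'\|_4\le a^{1/4}\|\De\|_2+\|\De''\|_2 .
$$
Moreover $u\le Kg(a^{1/4}+\|\W\|_4)$. By \eqref{lip}, \eqref{pn} and \eqref{mom},
$$
\var f(\G,\G\X+\W)\le K\Big(\frac{a^2}{n^3}+\frac{a^{3/2}}{n^2}\Big)\le K\frac{a^2}{n^3},
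$$
because $a\ge n^2$.

For the input $\X^0$, we add the Gaussian variables that generate $\X^0$ to $\xi$. A unit change in them changes $\Y$ by at most $Kg$ in $\|\cdot\|_2$, so they contribute a term of the same order as the noise. By \eqref{mom}, the same bound then holds with $a$ replaced by $n\tau^2$. This is the second inequality in \eqref{varf}.

\end{document}
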